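\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\title{Sharp decay and modified scattering for the critical nonlinear Schr\"odinger equation in dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large time behavior of small solutions of $i\partial_tu+\frac12\Delta u=\lambda|u|^{2/n}u$ in dimensions $n=4,5$, where $\im\lambda\le0$. For every small datum in $H^m\cap\mathcal FH^m$ with $m>n/2$, we prove the pointwise decay $t^{-n/2}$ and an asymptotic formula in $L^2\cap L^\infty$. The focusing case is included, and nothing is assumed about the zeros of the solution. For general small data such results were known only for $n\le3$. We also obtain sharp decay and scattering for every higher power. The proof combines a semiclassical localization with uniformly local Besov estimates.
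\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{NLS}
i\partial_tu+\tfrac12\Delta u=\lambda|u|^\alpha u,\qquad u(0,x)=u_0(x),\qquad x\in\R^n,
\end{equation}
with $\lambda\in\C$, mainly for the critical power $\alpha=2/n$. Localized free waves have size $t^{-n/2}$. For this power the potential $|u|^\alpha$ should therefore have size $1/t$, and its time integral diverges logarithmically. When $\lambda$ is real, one expects small solutions to decay like free waves and to carry a logarithmic phase correction.

Solutions with this behavior were constructed by Ozawa \cite{O} and Ginibre--Ozawa \cite{GO} for $n\le3$. In the same dimensions, Hayashi--Naumkin \cite{HN} proved that all small localized data produce it. Their argument controls the profile $\mathcal Fe^{-it\Delta/2}u(t)$ in $L^\infty$ through an ODE, and bounds the error of the ODE by a slowly growing $H^m$ norm of the profile, with $m>n/2$. The nonlinearity has to be differentiated $m$ times, which leads to the condition $n/2<1+2/n$, that is, $n\le3$. For $n=1$, other proofs are given in \cite{DZ,IT,KP,LS}. Liu--Zhang \cite{LZ} treated $n=2$ with a more general dispersion relation. Following Delort \cite{D}, they derive the ODE for the part of the solution that lies within distance $t^{-1/2}$ of a Lagrangian submanifold of phase space.

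The restriction $n\le3$ cannot be removed by a better chain rule. If a smooth function $f$ has simple zeros along a hypersurface, then $|f|^{2/n}f\notin H^m$ for $m\ge\frac32+\frac2n$, and $\frac32+\frac2n\le\frac n2$ as soon as $n\ge4$. Cazenave--Naumkin \cite{CN} reached all dimensions by avoiding zeros: their data obey a pointwise lower bound and have a large quadratic phase, and their solutions never vanish. Recent progress concerns the final state problem with large data \cite{KM,SW} and large defocusing solutions in dimension two \cite{GeO}. To our knowledge, sharp decay for general small data, even in the Schwartz class, has remained open in every dimension $n\ge4$, and so has modified scattering in the focusing case. In this paper we settle both questions for $n=4$ and $n=5$.

We use the following notation. The Fourier transform $\mathcal F$ is unitary, $D=-i\nabla$, and $U(t)=e^{it\Delta/2}$. We write $\|\cdot\|_{L^q}$ for norms in the space variable, $[f]_\gamma$ for the H\"older seminorm of order $\gamma$, and
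\[
\|f\|_{\Sigma^m}=\|f\|_{H^m}+\|\langle x\rangle^mf\|_{L^2}.
\]
Throughout the paper we fix
\begin{equation}\label{par}
n\in\{4,5\},\qquad m>\frac n2,\qquad 0<\gamma<\min\Big\{m-\frac n2,\ \frac94+\frac3n-\frac n2\Big\}.
\end{equation}
The last number equals $1$ for $n=4$ and $7/20$ for $n=5$. Constants and smallness thresholds may depend on $n,m,\gamma,\alpha,\lambda$.

Our first result is the decay estimate.

\begin{thm}\label{T1}
Assume either that $\alpha=2/n$ and $\im\lambda\le0$, or that $\alpha>2/n$ and $\lambda\in\C$. If $\|u_0\|_{\Sigma^m}\le\eps$ and $\eps>0$ is sufficiently small, then \eqref{NLS} has a unique solution $u\in C([0,\infty);L^2)\cap L^\infty_{\rm loc}([0,\infty);L^\infty)$, and
\begin{equation}\label{decay}
\|u(t)\|_{L^\infty}\lesssim\eps(1+t)^{-n/2},\qquad t\ge0.
\end{equation}
\end{thm}

In the next three theorems, $u$ is this solution and $\eps$ is sufficiently small.

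\begin{thm}\label{T2}
Let $\alpha=2/n$ and $\lambda\in\R$. There is $W\in L^2\cap L^\infty$ with the following properties.

(a) For $t\ge1$, with $S(t,x)=|W(x)|^{2/n}\log t$,
\begin{equation}\label{asym}
u(t,x)=(it)^{-n/2}e^{\frac{i|x|^2}{2t}-i\lambda S(t,\frac xt)}\,W\Big(\frac xt\Big)+r(t,x),
\end{equation}
where
\begin{equation}\label{err}
\|r(t)\|_{L^\infty}\lesssim\eps t^{-\frac n2-\frac\gamma2+C\eps^\alpha},\qquad
\|r(t)\|_{L^2}\lesssim\eps t^{-\frac12+C\eps^\alpha}.
\end{equation}

(b) With $u_+=\mathcal F^{-1}W$,
\begin{equation}\label{scat}
\lim_{t\to\infty}\big\|u(t)-e^{-i\lambda S(t,\frac xt)}U(t)u_+\big\|_{L^2}=0.
\end{equation}

(c) We have $\|W\|_{L^2}=\|u_0\|_{L^2}$ and $t^{n/2}\|u(t)\|_{L^\infty}\to\|W\|_{L^\infty}$. In particular, the rate in \eqref{decay} is sharp for every $u_0\ne0$.
\end{thm}

When $\im\lambda<0$, the equation is dissipative. Shimomura \cite{S} showed for $n\le3$ that small solutions then decay like $(t\log t)^{-n/2}$. The limit \eqref{univ} below was found in \cite{CN} for nonvanishing solutions, and proved in \cite{LZ} for small data when $n=2$.

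\begin{thm}\label{T3}
Let $\alpha=2/n$ and $\im\lambda<0$. There is $W\in L^2\cap L^\infty$ such that \eqref{asym}--\eqref{scat} hold with
\[
S(t,x)=\frac n{2|\im\lambda|}\log\Big(1+\frac{2|\im\lambda|}n|W(x)|^{2/n}\log t\Big).
\]
If $u_0\neq0$, then
\begin{equation}\label{univ}
\lim_{t\to\infty}(t\log t)^{n/2}\|u(t)\|_{L^\infty}=\Big(\frac n{2|\im\lambda|}\Big)^{n/2}.
\end{equation}
\end{thm}

The roughness of the nonlinearity also leaves a gap in the short range theory. The small data scattering results of \cite{CW,GOV,NO} use a weight of order $s<1+\alpha$ and need $\alpha\ge4/(n+2s)$. This excludes an interval of powers above $2/n$ when $n\ge4$. The theorem of Tsutsumi--Yajima \cite{TY} gives scattering in $L^2$ for those powers, but only for $\lambda>0$ and without pointwise decay. We close the gap for $n=4,5$.

\begin{thm}\label{T4}
Let $\alpha>2/n$ and $\lambda\in\C$. There is $W\in L^2\cap L^\infty$ such that, as $t\to\infty$,
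\[
\|u(t)-U(t)\mathcal F^{-1}W\|_{L^2}\to0,\qquad
\Big\|(it)^{n/2}u(t,x)-e^{\frac{i|x|^2}{2t}}W\Big(\frac xt\Big)\Big\|_{L^\infty}\to0.
\]
\end{thm}

\begin{rem}
Our proof needs an exponent $k$ with $\frac n3<k<\frac32+\frac2n$. Such an exponent exists only for $n\le5$, and we make no claim for $n\ge6$.
\end{rem}

Let us outline the proof. For $t\ge1$ we set
\begin{equation}\label{change}
u(t,x)=(it)^{-n/2}e^{\frac{i|x|^2}{2t}}v\Big(t,\frac xt\Big),\qquad h=\frac1t,
\end{equation}
so that
\begin{equation}\label{veq}
i\partial_tv+\tfrac12h^2\Delta v=\lambda h^{n\alpha/2}F(v),\qquad F(v)=|v|^\alpha v.
\end{equation}
We take from \cite{D,LZ} the decomposition at the semiclassical scale $\sqrt h$. Since the phase has been factored out in \eqref{change}, it reads
\begin{equation}\label{split}
v=v_\Lambda+v_{\Lambda^c},\qquad v_\Lambda=\chi(\sqrt hD)v,
\end{equation}
where $\chi\in C_0^\infty(\R^n)$ equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. The function $v_\Lambda$ satisfies an ODE, whose error is integrable as soon as $[v(t)]_\gamma$ grows slowly. The problem is to bound this H\"older seminorm without a Sobolev norm of order greater than $n/2$.

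We therefore use the scale $\sqrt h$ in the energy estimates as well. On each interval $4^j\le t\le4^{j+1}$ we take $2^{-j}$ as the unit of length. Then \eqref{veq} becomes a Schr\"odinger equation for a small bounded function $w$ on a time interval of length at most one. In that time, waves of frequency $N\ge1$ travel a distance $O(N)$. Hence their $L^2$ norms can be localized to cubes $Q$ of side $R\ge N$. We propagate bounds of the form
\[
\|P_Nw\|_{L^2(Q)}\lesssim R^a\min\{N^{-k},N^{-2k}\},\qquad R\ge\max\{N,N^{-1}\},
\]
where $k<\frac32+\frac2n$ is the number of derivatives that $F$ can bear. At high frequencies these derivatives are taken in time, and each of them counts twice. Passing to the next time interval is a dilation. It contracts our norm when $k+a>n/2$ and $2k-a>n/2$. For $a=k/2$ both conditions become $3k>n$, in place of the usual $2k>n$.

Trading space derivatives for time derivatives goes back to Kato \cite{K} and, for fractional orders, to Pecher \cite{P}. The half derivative beyond $1+\alpha$ in the chain rule is due to Bourdaud--Meyer \cite{BM} and Kateb \cite{Ka} for real functions. Pineau--Taylor \cite{PT} extended it to complex functions and combined it with time derivatives in the local theory of \eqref{NLS}. Our norms are variants of the Besov--Morrey norms of \cite{KY}. What is new here is the choice of weight, together with a Duhamel estimate that retains the factor $R^a$. The difficulty is that $\partial_sw$ contains the term $F(w)$, whose norm on $Q$ may be of order $R^{n/2}$. Lemma \ref{key} allows us to discard that term.

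The paper is organized as follows. Section \ref{s2} introduces the norms and proves a chain rule for them. Theorem \ref{T1} is proved in Section \ref{s3}, and Theorems \ref{T2}--\ref{T4} in Section \ref{s4}. The Appendix contains the proof of Lemma \ref{key}.

\section{Uniformly local Besov spaces}\label{s2}

The letters $N,L,R$ denote elements of $2^{\mathbb Z}$. We put $P_N=\chi(D/N)-\chi(2D/N)$, whose symbol is supported in $N/2\le|\xi|\le2N$. For $f\in L^2$ let
\[
\|f\|_R=\sup_Q\|f\|_{L^2(Q)},
\]
where $Q$ runs over all cubes of side $R$ with edges parallel to the axes. This norm increases with $R$ and is translation invariant. Convolution with an $L^1$ kernel is therefore bounded for it, and $\|\nabla^lP_Nf\|_R\lesssim N^l\|P_Nf\|_R$. Writing $P_Nf=\chi(D/2N)P_Nf$ and splitting the convolution over cubes of side $1/N$, we also get
\begin{equation}\label{bern}
R^{-n/2}\|P_Nf\|_R\le\|P_Nf\|_{L^\infty}\lesssim N^{n/2}\|P_Nf\|_{1/N}.
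\end{equation}

\begin{defn}
A pair $(k,a)$ is admissible if
\[
1<k<\frac32+\frac2n,\qquad 0\le a\le\frac k2,\qquad 2k-a>\frac n2 .
\]
For such a pair and $f\in L^2$, we set
\[
\|f\|_X=\sup_{N,R}\frac{\|P_Nf\|_R}{\omega(N,R)},\qquad
\omega(N,R)=\max\{R,N,N^{-1}\}^a\min\{N^{-k},N^{-2k}\}.
\]
\end{defn}

It suffices to take the supremum over $R\ge\max\{N,N^{-1}\}$. Since $n\ge4$, an admissible pair satisfies
\begin{equation}\label{ineq}
k<2,\qquad 2k-a>2,\qquad k+a<1+\frac n2,\qquad a<\frac n2 .
\end{equation}

\begin{lem}\label{lmult}
Let $\varphi\in C_0^\infty(\R^n)$ and $R\ge\max\{N,N^{-1}\}$. Then $\|\varphi(D/N)U(s)f\|_R\lesssim\|f\|_R$ for $|s|\le2$. Moreover,
\[
\Big\|\int_{-2}^2\varphi(D/N)U(s)g(s)\,ds\Big\|_R\lesssim\sup_Q\int_{-2}^2\|g(s)\|_{L^2(Q)}\,ds,
\]
where $Q$ runs over the cubes of side $R$.
\end{lem}

\begin{proof}
The symbol $\psi_s(\xi)=\varphi(\xi/N)e^{-is|\xi|^2/2}$ satisfies $|\partial^\sigma\psi_s|\lesssim R^{|\sigma|}$. Fix $Q$ and tile $\R^n$ by translates $Q'$ of $Q$, with centers $x_{Q'}$. By Plancherel's theorem and the Leibniz rule,
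\[
\Big\|\Big(\frac{x-x_{Q'}}R\Big)^\sigma\psi_s(D)(1_{Q'}f)\Big\|_{L^2}\lesssim\|f\|_{L^2(Q')},\qquad|\sigma|\le n+1.
\]
Hence $\|\psi_s(D)(1_{Q'}f)\|_{L^2(Q)}\lesssim\langle R^{-1}\operatorname{dist}(Q,Q')\rangle^{-n-1}\|f\|_{L^2(Q')}$. These coefficients are independent of $s$ and summable in $Q'$, which gives both estimates.
\end{proof}

\begin{lem}\label{lbasic}
For $|s|\le1$,
\begin{equation}\label{free}
\|U(s)f\|_X\lesssim\|f\|_X,\qquad\|U(s)f\|_{L^\infty}\lesssim\|f\|_{L^\infty}+\|f\|_X.
\end{equation}
For $R\ge1$, all $N$, and $y\in\R^n$,
\begin{gather}
\|P_Nf\|_R\lesssim R^aN^{-k}\min\{1,NR\}^{\frac n2-a}\|f\|_X,\label{PN}\\
\|\nabla f\|_R\lesssim R^{a+k-1}\|f\|_X,\qquad\|\nabla f(\cdot+y)-\nabla f\|_R\lesssim R^a|y|^{k-1}\|f\|_X,\label{grad}\\
\|\Delta f\|_R\lesssim R^a\|f\|_X.\label{lap}
\end{gather}
\end{lem}

\begin{proof}
The first bound in \eqref{free} follows from Lemma \ref{lmult}. For the second, the kernel of $U(s)\chi(D)$ is bounded in $L^1$. For $N\ge2$, \eqref{bern} gives $\|P_NU(s)f\|_{L^\infty}\lesssim N^{n/2+a-2k}\|f\|_X$, which is summable.

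If $NR\ge1$, then $\omega(N,R)\le R^aN^{-k}$, because $R\ge1$ and $a\le k$. If $NR<1$, we use \eqref{bern} and $\omega(N,1/N)=N^{-a-k}$. This proves \eqref{PN}. To obtain \eqref{grad}, multiply \eqref{PN} by $N$ or by $N\min\{1,N|y|\}$, and sum using $k>1$ and \eqref{ineq}. Finally, $N^2\|P_Nf\|_R$ is $O(R^aN^{2-k}\|f\|_X)$ for $N\le1$ and $O(R^aN^{2+a-2k}\|f\|_X)$ for $N\ge1$. Summation gives \eqref{lap}.
\end{proof}

The next lemma is the source of the time decay. We write $\Gamma f(x)=f(x/2)$.

\begin{lem}\label{ldil}
Let $k=(n+2\gamma)/3$ and $a=k/2$. This pair is admissible, and
\[
[f]_\gamma\lesssim\|f\|_X\lesssim\|f\|_{H^{n/2+\gamma}},\qquad\|\Gamma f\|_X\le2^{-\gamma}\|f\|_X.
\]
\end{lem}

\begin{proof}
Admissibility follows from \eqref{par}. We have $3k/2=n/2+\gamma$ and
\[
\omega(N,R)=\max\big\{N^{-3k/2},\ R^{k/2}\min\{N^{-k},N^{-2k}\}\big\}.
\]
In particular $\omega\ge N^{-n/2-\gamma}$, with equality at $R=1/N$. The inequality gives the Sobolev bound. The equality and \eqref{bern} give $\|P_Nf\|_{L^\infty}\lesssim N^{-\gamma}\|f\|_X$, and the H\"older bound follows since $0<\gamma<1$. Lastly,
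\[
\|P_N\Gamma f\|_R=2^{n/2}\|P_{2N}f\|_{R/2},\qquad\omega(2N,R/2)\le2^{-3k/2}\omega(N,R).\qedhere
\]
\end{proof}

We turn to nonlinear estimates. Given an admissible pair, fix $p$ with
\[
\max\{0,k-\tfrac32\}<p<\tfrac2n .
\]
Then $p<\min\{\frac12,\alpha\}$ and $k-1<\frac12+p$. For $\zeta_1,\zeta_2\in\C$ put
\[
A(\zeta_1,\zeta_2)=|\zeta_1-\zeta_2|\,(|\zeta_1|+|\zeta_2|)^{p-1},\qquad A(0,0)=0.
\]
The following one-dimensional inequality will be used both in space and in time. It is proved in the Appendix.

\begin{lem}\label{key}
Let $0<p<\frac12$, $0<\beta<\frac12+p$, and $\theta=2^{-J}$ with $J\ge1$ an integer. Let $Y$ be a cube of any dimension, and let $f,z\in C([0,1]\times Y;\C)$. Assume that for each $y\in Y$ the function $s\mapsto f(s,y)$ is Lipschitz, with
\[
|f|\le\nu,\qquad|\partial_sf-z|\le|f|\quad\text{for a.e. }s.
\]
Assume also that, for $0<\rho<1$,
\[
\|z\|_{L^2([0,1]\times Y)}\le K,\qquad\|z(s+\rho)-z(s)\|_{L^2([0,1-\rho]\times Y)}\le K\max\{\rho,\theta\}^\beta .
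\]
Then
\[
\big\|A\big(f(s+\theta),f(s)\big)z(s)\big\|_{L^2([0,1-\theta]\times Y)}\le C_{p,\beta}\,\nu^pK\theta^\beta.
\]
\end{lem}

Derivatives of maps $G:\C\to\C$ are understood in the real sense, and $G'(\zeta)[z]$ is the differential applied to $z$. We consider smooth $G$ such that
\begin{equation}\label{G}
G(0)=0,\qquad|G'(\zeta)|\le\kappa,\qquad|G''(\zeta)|\le\kappa\nu^{-p}|\zeta|^{p-1}\quad\text{for }|\zeta|\le\nu .
\end{equation}
Since $\int_0^1|\zeta_1+s(\zeta_2-\zeta_1)|^{p-1}ds\lesssim(|\zeta_1|+|\zeta_2|)^{p-1}$, such a map satisfies
\begin{equation}\label{GA}
|G'(\zeta_1)-G'(\zeta_2)|\lesssim\kappa\nu^{-p}A(\zeta_1,\zeta_2),\qquad|\zeta_1|,|\zeta_2|\le\nu.
\end{equation}

\begin{prop}\label{chain}
Let $G$ satisfy \eqref{G}, and let $f\in\mathcal S(\R^n)$ with $\|f\|_{L^\infty}\le\nu$. For $R\ge1$ and all $N$,
\[
\|P_NG(f)\|_R\lesssim\kappa R^aN^{-k}\|f\|_X.
\]
\end{prop}

\begin{proof}
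By \eqref{bern} and $a<n/2$, the case $NR<1$ follows from the case $R=1/N$. So let $NR\ge1$, and write $\delta_lg=g(\cdot+e_l/N)-g$.

Given a cube $Q=[c,c+R]\times Y$, we apply Lemma \ref{key} to the function $f(c+2Rs,y)$. We take $z$ to be its $s$-derivative, $\beta=k-1$, and $\theta=(2NR)^{-1}\le\frac12$. By \eqref{grad}, the hypotheses hold with $K=CR^{1/2}R^{a+k-1}\|f\|_X$. In the original variable, the conclusion gives
\[
\big\|A\big(f(\cdot+e_1/N),f\big)\partial_1f\big\|_{L^2(Q)}\lesssim\nu^pR^aN^{1-k}\|f\|_X.
\]
The same holds in the other coordinate directions. We have
\[
\delta_l\partial_lG(f)=G'\big(f(\cdot+e_l/N)\big)[\delta_l\partial_lf]+\big(\delta_lG'(f)\big)[\partial_lf],
\]
so \eqref{grad} and \eqref{GA} yield $\|\delta_l\partial_lG(f)\|_R\lesssim\kappa R^aN^{1-k}\|f\|_X$.

The functions $\xi_l(e^{i\xi_l}-1)$, $1\le l\le n$, have no common zero in $\frac12\le|\xi|\le2$. Hence $P_N=N^{-1}\sum_l\varphi_l(D/N)\delta_l\partial_l$ for some fixed $\varphi_l\in C_0^\infty$, and the proposition follows.
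\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s3}

This section has three parts. We first estimate the Duhamel term in $X$, then solve \eqref{NLS} up to time $1$, and finally prove the decay estimate.

To justify the computations, we replace $F=F_0$ by
\[
F_\eta(\zeta)=(\eta^2+|\zeta|^2)^{\alpha/2}\zeta,\qquad\eta>0,
\]
and approximate the data by Schwartz functions. Since $F_\eta$ is smooth, the solutions of the regularized equations are smooth in time with values in $\mathcal S$, and they can be continued as long as they remain bounded. All estimates below are uniform in $\eta$.

We have $|F_\eta^{(l)}(\zeta)|\lesssim(\eta+|\zeta|)^{\alpha+1-l}$ for $l\le3$. Thus, if $\eta\le\nu\le1$ and $c$ lies in a bounded subset of $\C$,
\begin{equation}\label{FG}
G=F_\eta\quad\text{and}\quad G(\zeta)=F_\eta'(\zeta)[cF_\eta(\zeta)]\quad\text{satisfy \eqref{G} with }\kappa\lesssim\nu^\alpha.
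\end{equation}

\subsection{Estimate of the Duhamel term}

\begin{prop}\label{duh}
Let $(k,a)$ be admissible, $B>0$ and $0<T\le1$. Let $w$ be a Schwartz solution on $[0,T]$ of
\[
i\partial_sw+\tfrac12\Delta w=b(s)F_\eta(w),\qquad|b|+|b'|\le B.
\]
Assume that $\|w(s)\|_{L^\infty}+\|w(s)\|_X\le\nu$ on $[0,T]$, where $\eta\le\nu$ and $\nu$ is small in terms of $B$. Then
\[
\|w(T)-U(T)w(0)\|_X\lesssim\nu^\alpha M,\qquad M=\sup_{0\le s\le T}\|w(s)\|_X,
\]
with a constant independent of $T$, $\eta$ and $\nu$.
\end{prop}

\begin{proof}
Let $\mathcal D=-i\int_0^TU(T-s)bF_\eta(w)\,ds$ and $R\ge\max\{N,N^{-1}\}$. We must show that $\|P_N\mathcal D\|_R\lesssim\nu^\alpha M\omega(N,R)$. For $N\le1$ this follows from Lemma \ref{lmult}, Proposition \ref{chain} and \eqref{FG}. From now on $2\le N\le R$. We put
\[
\theta=N^{-2},\qquad z=\tfrac i2\Delta w .
\]

\emph{Step 1: integration by parts in time.} Since $-iU(T-s)P_N=2\Delta^{-1}P_N\partial_sU(T-s)$,
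\[
P_N\mathcal D=2\Delta^{-1}P_N\Big\{\big[U(T-s)bF_\eta(w)\big]_{s=0}^{s=T}-\int_0^TU(T-s)\partial_s\big(bF_\eta(w)\big)ds\Big\}.
\]
By the equation,
\[
\partial_s\big(bF_\eta(w)\big)=b'F_\eta(w)+bF_\eta'(w)[-ibF_\eta(w)]+g,\qquad g=bF_\eta'(w)[z].
\]
Lemma \ref{lmult}, Proposition \ref{chain} and \eqref{FG} show that the terms not involving $g$ contribute $O(\nu^\alpha MR^aN^{-2-k})$. This is acceptable because $k<2$. It remains to prove
\begin{equation}\label{goal}
\Big\|P_N\int_0^TU(T-s)g(s)\,ds\Big\|_R\lesssim\nu^\alpha MR^a\theta^{k-1}.
\end{equation}

\emph{Step 2: time regularity of $z$.} Extend $w$ to $[0,1]$ by $w(s)=U(s-T)w(T)$ for $s>T$, and keep $z=\frac i2\Delta w$. By \eqref{free} and \eqref{lap}, on $[0,1]$ we have
\begin{equation}\label{zbd}
\|w(s)\|_X\lesssim M,\qquad\|w(s)\|_{L^\infty}\lesssim\nu,\qquad\|z(s)\|_R\lesssim MR^a.
\end{equation}
Moreover $\partial_sw=z+q$ with $q=-ibF_\eta(w)1_{\{s\le T\}}$, and $|q|\le|w|$ if $\nu$ is small. By \eqref{PN} and Proposition \ref{chain},
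\[
\|P_L\partial_sz\|_R\lesssim L^4\|P_Lw\|_R+L^2\|P_Lq\|_R\lesssim
\begin{cases}MR^aL^{2-k},&L\le1,\\ MR^aL^{4-2k},&1\le L\le R.\end{cases}
\]
Given $0<\rho<1$, choose a dyadic $L_0\in[1,N]$ comparable to $\max\{\rho,\theta\}^{-1/2}$. For $L>L_0$ we have $\max\{R,L\}\le RL/L_0$. Using $k<2$ and $2k-a>2$, we get
\begin{align}
\|z(s+\rho)-z(s)\|_R&\lesssim MR^a\Big(\rho L_0^{4-2k}+\sum_{L>L_0}L^{2-2k}(L/L_0)^a\Big)\notag\\
&\lesssim MR^a\max\{\rho,\theta\}^{k-1}.\label{zreg}
\end{align}

\emph{Step 3: time regularity of $g$.} For $0\le s\le T-\theta$, \eqref{GA} gives
\[
|g(s+\theta)-g(s)|\lesssim\nu^\alpha|z(s+\theta)-z(s)|+\nu^\alpha\theta|z(s)|+\nu^{\alpha-p}A\big(w(s+\theta),w(s)\big)|z(s)|.
\]
Let $Q$ be a cube of side $R$. By Step 2, Lemma \ref{key} applies to $w$ and $z$, with $Y=Q$, $\beta=k-1$ and $K=CMR^a$. Together with \eqref{zbd} and \eqref{zreg}, it bounds the right-hand side in $L^2([0,T-\theta]\times Q)$ by $C\nu^\alpha MR^a\theta^{k-1}$.

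Now extend $g$ by zero outside $[0,T]$. The set of $s$ for which exactly one of $s$ and $s+\theta$ lies in $[0,T]$ has measure at most $2\theta$. On that set we use $\|g\|_R\lesssim\nu^\alpha MR^a$. Thus
\begin{equation}\label{greg}
\sup_Q\int_\R\|g(s+\theta)-g(s)\|_{L^2(Q)}\,ds\lesssim\nu^\alpha MR^a\theta^{k-1}.
\end{equation}

\emph{Step 4: conclusion.} A change of variable gives
\[
\big(U(\theta)-1\big)\int_\R U(T-s)g(s)\,ds=\int_\R U(T-s)\big(g(s+\theta)-g(s)\big)ds.
\]
On the support of the symbol of $P_N$, the number $\theta|\xi|^2/2$ lies in $[\frac18,2]$. Hence $(U(\theta)-1)^{-1}P_N=\varphi(D/N)$ for a fixed $\varphi\in C_0^\infty$. Lemma \ref{lmult} and \eqref{greg} now give \eqref{goal}.
\end{proof}

\subsection{Proof of the local existence and uniqueness}

Since $F$ is Lipschitz on bounded sets, uniqueness in the class of Theorem \ref{T1} follows from Duhamel's formula and Gronwall's inequality in $L^2$. Put $m_1=n/2+\gamma$, so that $2<m_1<\min\{m,3\}$.

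\begin{lem}\label{local}
For small $\eps$, \eqref{NLS} has a solution $u\in C([0,1];L^2)$ with $\|u(t)\|_{\Sigma^{m_1}}\lesssim\eps$ on $[0,1]$. In particular, \eqref{decay} holds for $t\le1$, and the function $v$ of \eqref{change} satisfies $\|v(1)\|_{H^{m_1}}\lesssim\eps$.
\end{lem}

\begin{proof}
Choose $m_0$ with $m_1<m_0<\min\{m,3\}$. In this proof we use the admissible pair $(k,a)=(m_0/2,0)$. For this pair, $\|f\|_X=\sup_N\max\{N^k,N^{2k}\}\|P_Nf\|_{L^2}$, so
\[
\|f\|_{L^\infty}\lesssim\|f\|_{H^{m_1}}\lesssim\|f\|_{L^2}+\|f\|_X\lesssim\|f\|_{H^m}.
\]
Let $u^\eta$, $0<\eta\le\eps$, solve the regularized equation with Schwartz data that converge to $u_0$ in $\Sigma^m$ and have norm at most $2\eps$. Fix a small $\nu$, independent of $\eps$. As long as $t\le1$ and $\|u^\eta\|_{L^\infty}+\|u^\eta\|_X\le\nu$, Gronwall's inequality gives $\|u^\eta\|_{L^2}\lesssim\eps$. Also, \eqref{free} and Proposition \ref{duh} give $\|u^\eta\|_X\lesssim\eps$. By continuity, $u^\eta$ exists on $[0,1]$ and satisfies $\|u^\eta\|_{H^{m_1}}\lesssim\eps$ there.

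The space $\Sigma^l$ is the domain of $(|x|^2-\Delta)^{l/2}$, so these spaces form a complex interpolation scale. Interpolating between integer orders, we see that $\nabla:\Sigma^{m_1}\to\Sigma^{m_1-1}$ is bounded, and that multiplication by $e^{-i|x|^2/2}$ is bounded on $\Sigma^{m_1}$. The equation gives
\[
\frac d{dt}\|\langle x\rangle^{m_1}u^\eta\|_{L^2}\lesssim\|\langle x\rangle^{m_1-1}\nabla u^\eta\|_{L^2}+\|\langle x\rangle^{m_1}u^\eta\|_{L^2}\lesssim\|u^\eta\|_{\Sigma^{m_1}}.
\]
Hence $\|u^\eta\|_{\Sigma^{m_1}}\lesssim\eps$ on $[0,1]$.

On the unit disc the maps $F_\eta$ are uniformly Lipschitz, and $|F_\eta(\zeta)-F(\zeta)|\le o(1)|\zeta|$ uniformly as $\eta\to0$. By Gronwall's inequality, $u^\eta$ converges in $C([0,1];L^2)$. The limit solves \eqref{NLS} and inherits the bounds.
\end{proof}

\subsection{Proof of the global decay estimate}

From now on, $(k,a)$ is the pair of Lemma \ref{ldil}. We first let $v$ be the solution of \eqref{veq} with $F_\eta$ in place of $F$, where $0<\eta\le\eps$. Its datum at $t=1$ is a Schwartz approximation of the function $v(1)$ of Lemma \ref{local}, with $H^{m_1}$ norm $O(\eps)$.

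For $j\ge0$ and $0\le s\le\frac34$, define
\[
w_j(s,y)=v\Big(\frac{4^j}{1-s},\,2^{-j}y\Big).
\]
This describes $v$ for $4^j\le t\le4^{j+1}$. We have $w_{j+1}(0)=\Gamma w_j(\frac34)$ and
\[
i\partial_sw_j+\tfrac12\Delta w_j=b_j(s)F_\eta(w_j),\qquad b_j(s)=\lambda4^{j(1-n\alpha/2)}(1-s)^{n\alpha/2-2}.
\]
Since $\alpha\ge2/n$, the functions $b_j$ and $b_j'$ are bounded uniformly in $j$.

Let $\nu=C_0\eps$, with $C_0$ to be chosen. Our bootstrap assumption is
\begin{equation}\label{boot}
\|w_j(s)\|_{L^\infty}+\|w_j(s)\|_X\le\nu\qquad\text{whenever }\frac{4^j}{1-s}\le T_1.
\end{equation}
Let $M_j$ be the supremum of $\|w_j(s)\|_X$ over these $s$. Until the bootstrap is closed, the constants do not depend on $C_0$, provided that $\nu$ is small.

\begin{claim}
We have $M_j\lesssim\eps$, and for $1\le t\le T_1$,
\begin{equation}\label{hold}
[v(t)]_\gamma+\|\nabla v(t)\|_{L^2}\lesssim\eps t^{C\nu^\alpha}.
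\end{equation}
\end{claim}

\begin{proof}
Put $\mathcal D_j(s)=w_j(s)-U(s)w_j(0)$. From $U(s)\Gamma=\Gamma U(s/4)$ we obtain by induction
\[
w_j(s)=\Gamma^jU\big(1-4^{-j}(1-s)\big)v(1)+\sum_{l=0}^{j-1}\Gamma^{j-l}U\big(\tfrac14-4^{l-j}(1-s)\big)\mathcal D_l(\tfrac34)+\mathcal D_j(s).
\]
All the arguments of $U$ lie in $[0,1]$. Therefore \eqref{free}, Lemma \ref{ldil} and Proposition \ref{duh} give
\[
2^{\gamma j}M_j\le C\eps+C\nu^\alpha\sum_{l=0}^j2^{\gamma l}M_l.
\]
For small $\nu$, the discrete Gronwall inequality yields $2^{\gamma j}M_j\le2C\eps(1+2C\nu^\alpha)^j$. In particular $M_j\lesssim\eps$. For $4^j\le t\le4^{j+1}$, Lemma \ref{ldil} gives $[v(t)]_\gamma\lesssim2^{\gamma j}M_j$, which proves the first bound in \eqref{hold}. The second follows from the energy inequality $\frac d{dt}\|\nabla v\|_{L^2}\le C\nu^\alpha t^{-1}\|\nabla v\|_{L^2}$.
\end{proof}

We now derive the ODE for the function $v_\Lambda$ of \eqref{split}. Applying $\chi(\sqrt hD)$ to the equation, we find
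\begin{equation}\label{ode}
i\partial_tv_\Lambda=\lambda t^{-n\alpha/2}F_\eta(v_\Lambda)+\mathcal R,
\end{equation}
where, with $\chi_1(\xi)=\frac12|\xi|^2\chi(\xi)-\frac i2\xi\cdot\nabla\chi(\xi)$,
\[
\mathcal R=h\chi_1(\sqrt hD)v+\lambda h^{n\alpha/2}\Big\{\big(\chi(\sqrt hD)-1\big)F_\eta(v)+F_\eta(v)-F_\eta(v_\Lambda)\Big\}.
\]
For $\psi\in C_0^\infty$, the convolution formula and Plancherel's theorem give
\[
\|(\psi(\sqrt hD)-\psi(0))f\|_{L^\infty}\lesssim h^{\gamma/2}[f]_\gamma,\qquad
\|(\psi(\sqrt hD)-\psi(0))f\|_{L^2}\lesssim h^{1/2}\|\nabla f\|_{L^2}.
\]
Note that $\chi_1(0)=0$, $\chi(0)=1$ and $|v|+|v_\Lambda|\lesssim\nu$. Since $F_\eta$ is uniformly Lipschitz on this range, \eqref{hold} implies
\begin{equation}\label{rem}
\begin{split}
\|v_{\Lambda^c}\|_{L^\infty}+t\|\mathcal R\|_{L^\infty}&\lesssim\eps t^{-\frac\gamma2+C\nu^\alpha},\\
\|v_{\Lambda^c}\|_{L^2}+t\|\mathcal R\|_{L^2}&\lesssim\eps t^{-\frac12+C\nu^\alpha}.
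\end{split}
\end{equation}

\begin{claim}
For $1\le t\le T_1$ we have $\|v(t)\|_{L^\infty}\lesssim\eps$.
\end{claim}

\begin{proof}
By \eqref{ode},
\[
\partial_t|v_\Lambda|\le C\max\{\im\lambda,0\}\,\nu^\alpha t^{-n\alpha/2}|v_\Lambda|+|\mathcal R|.
\]
Under the hypotheses of Theorem \ref{T1}, the coefficient of $|v_\Lambda|$ is either zero or integrable. We have $\|v_\Lambda(1)\|_{L^\infty}\lesssim\eps$, and $\int_1^{T_1}\|\mathcal R\|_{L^\infty}dt\lesssim\eps$ by \eqref{rem}. Hence $\|v_\Lambda\|_{L^\infty}\lesssim\eps$. The part $v_{\Lambda^c}$ is bounded in \eqref{rem}.
\end{proof}

By the two claims, the left-hand side of \eqref{boot} is at most $C_1\eps$, with $C_1$ independent of $C_0$ and $T_1$. Take $C_0\ge2C_1$ so large that \eqref{boot} holds strictly at $t=1$, and then take $\eps$ small. The left-hand side of \eqref{boot} is continuous in $s$. By Lemma \ref{ldil}, it does not increase when we pass from $w_j(\frac34)$ to $w_{j+1}(0)$. A continuity argument therefore shows that $v$ is global and that both claims hold for all $t\ge1$.

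We let $\eta\to0$ as in Lemma \ref{local}. The limit is a solution $v\in C([1,\infty);L^2)$ of \eqref{veq} that satisfies \eqref{hold} and $\|v(t)\|_{L^\infty}\lesssim\eps$. Through \eqref{change}, it extends $u$ to all times and gives \eqref{decay}. This proves Theorem \ref{T1}.

The derivation of \eqref{ode} and \eqref{rem} used only these bounds. Both therefore remain valid for $\eta=0$.

\section{Proof of Theorems \ref{T2}--\ref{T4}}\label{s4}

It remains to analyze the ODE \eqref{ode}, which we do along the lines of \cite{HN,S,LZ}. We call a function $e(t,x)$ \emph{negligible} if, for $t\ge1$,
\[
\|e(t)\|_{L^\infty}\lesssim\eps t^{-\frac\gamma2+C\eps^\alpha},\qquad\|e(t)\|_{L^2}\lesssim\eps t^{-\frac12+C\eps^\alpha}.
\]
By \eqref{rem}, $v_{\Lambda^c}$ and $t\mathcal R$ are negligible. If $e$ is negligible and $\eps$ is small, then so is $\int_t^\infty|e(s)|\,ds/s$. We shall also use the standard formula
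\begin{equation}\label{doll}
\lim_{t\to\infty}\Big\|U(t)\mathcal F^{-1}W-(it)^{-n/2}e^{\frac{i|x|^2}{2t}}W\Big(\frac xt\Big)\Big\|_{L^2}=0,\qquad W\in L^2.
\end{equation}

\begin{lem}\label{prof}
Let $\alpha=2/n$ and $\mu=-\im\lambda\ge0$. Put $\Theta(y)=(\alpha\mu)^{-1}\log(1+\alpha\mu y)$ if $\mu>0$, and $\Theta(y)=y$ if $\mu=0$. There is $W\in L^2\cap L^\infty$ such that $v-We^{-i\lambda\Theta(|W|^\alpha\log t)}$ is negligible.
\end{lem}

\begin{proof}
Let $\Phi=\int_1^t|v_\Lambda|^\alpha ds/s$ and $V=v_\Lambda e^{i\lambda\Phi}$. By \eqref{ode}, $\partial_tV=-i\mathcal Re^{i\lambda\Phi}$, and $|e^{i\lambda\Phi}|=e^{\mu\Phi}\le t^{C\eps^\alpha}$. Hence there is $V_+\in L^2\cap L^\infty$, of norm $O(\eps)$, such that $V-V_+$ is negligible. Integrating the identity $e^{\alpha\mu\Phi}\partial_t\Phi=|V|^\alpha/t$, we get
\[
\Phi=\Theta\Big(\int_1^t|V|^\alpha\frac{ds}s\Big)=\Theta\big(|V_+|^\alpha\log t+\psi(1)-\psi(t)\big),\qquad
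\psi(t)=\int_t^\infty\big(|V|^\alpha-|V_+|^\alpha\big)\frac{ds}s.
\]
Since $\alpha<1$, we have
\[
\big||V|^\alpha-|V_+|^\alpha\big|\le|V-V_+|^\alpha,\qquad|V_+|\,\big||V|^\alpha-|V_+|^\alpha\big|\le|V_+|^\alpha|V-V_+|.
\]
The first inequality shows that $\psi$ is well defined and $|\psi|\lesssim\eps^\alpha$. The second shows that $V_+\psi$ is negligible. The function $y\mapsto e^{-i\lambda\Theta(y)}$ is bounded and Lipschitz on $\{\alpha\mu y\ge-\frac12\}$. It follows that
\[
v_\Lambda-V_+\exp\big(-i\lambda\Theta(|V_+|^\alpha\log t+\psi(1))\big)
\]
is negligible. Set $W=V_+e^{-i\lambda\Theta(\psi(1))}$. Then $|W|^\alpha=|V_+|^\alpha/(1+\alpha\mu\psi(1))$, and so
\[
\Theta\big(|V_+|^\alpha\log t+\psi(1)\big)=\Theta(\psi(1))+\Theta\big(|W|^\alpha\log t\big).
\]
Since $v_{\Lambda^c}$ is negligible, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Part (a) is Lemma \ref{prof} with $\mu=0$, rewritten by means of \eqref{change}. Part (b) follows from (a) and \eqref{doll}. For (c), take the $L^2$ and $L^\infty$ norms in \eqref{asym} and use the conservation of mass.\qed

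\subsection{Proof of Theorem \ref{T3}}

Formulas \eqref{asym}--\eqref{scat} follow in the same way, since $|e^{-i\lambda S}|\le1$. By \eqref{decay},
\[
\frac d{dt}\|u\|_{L^2}^2=-2\mu\int|u|^{2+\alpha}dx\ge-\frac{C\eps^\alpha}{1+t}\|u\|_{L^2}^2,
\]
so $\|u(t)\|_{L^2}\ge(1+t)^{-C\eps^\alpha}\|u_0\|_{L^2}$. If $u_0\ne0$, comparison with \eqref{err} shows that $W\neq0$. The function $y\mapsto y(1+\alpha\mu y^\alpha\log t)^{-1/\alpha}$ is increasing on $[0,\infty)$. Therefore
\[
\|v(t)\|_{L^\infty}=\big(\|W\|_{L^\infty}^{-\alpha}+\alpha\mu\log t\big)^{-1/\alpha}+O\big(t^{-\frac\gamma2+C\eps^\alpha}\big),
\]
which gives \eqref{univ}.\qed

\subsection{Proof of Theorem \ref{T4}}

Now $t^{-n\alpha/2}$ is integrable. By Gronwall's inequality $v$ is bounded in $L^2$, so $F(v_\Lambda)$ is bounded in $L^2\cap L^\infty$. By \eqref{ode} and \eqref{rem}, $\partial_tv_\Lambda$ is integrable with values in $L^2\cap L^\infty$, and $v_{\Lambda^c}\to0$ in that space. Thus $v(t)$ converges in $L^2\cap L^\infty$ to some $W$. The theorem follows from \eqref{change} and \eqref{doll}.\qed

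\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Lemma \ref{key} by a stopping time argument. On an interval where $f'$ is nearly constant, the curve $f$ passes near the origin at most once, and this produces the extra half derivative.

\begin{proof}[Proof of Lemma \ref{key}]
Fix $y\in Y$ and drop it from the notation. Put $r_j=2^j\theta$, so that $r_J=1$. Write $A(s)=A(f(s+\theta),f(s))$ and
\[
\Omega(r)=\frac1r\iint_{s,s'\in[0,1],\ |s-s'|\le3r}|z(s)-z(s')|^2\,ds\,ds'.
\]
We shall prove that
\begin{equation}\label{A1}
\int_0^{1-\theta}A^2|z|^2ds\lesssim\nu^{2p}\Big(\theta^{2\beta}\int_0^1|z|^2ds+\sum_{j=0}^J(1+j)^42^{-(1+2p)j}\,\Omega(r_j)\Big).
\end{equation}
By hypothesis, $\int_Y\Omega(r_j)\,dy\lesssim K^2r_j^{2\beta}$. Since $2\beta<1+2p$, integrating \eqref{A1} over $Y$ gives the lemma.

\emph{Step 1: reduction to $f'=z$.} We can write $f'=z+cf$, with $c$ measurable and $|c|\le1$. Let $E(s)=\exp(-\int_0^sc)$, $\tilde f=Ef$ and $\tilde z=Ez$. Then $\tilde f'=\tilde z$. The functions $E$ and $1/E$ are bounded and Lipschitz with absolute constants. Hence
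\[
A\lesssim\tilde A+\theta\nu^p,\qquad\tilde\Omega(r)\lesssim\Omega(r)+r^2\int_0^1|z|^2ds,
\]
where $\tilde A$ and $\tilde\Omega$ are formed from $\tilde f$ and $\tilde z$. As $r_j^2\le r_j^{2\beta}$, estimate \eqref{A1} for $(\tilde f,\tilde z)$ implies \eqref{A1} for $(f,z)$. We may thus assume that $f'=z$.

\emph{Step 2: the stopping time.} For $0<r\le1$, the interval $B(s,r)=[0,1]\cap[s-r,s+r]$ has length between $r$ and $2r$. Define
\[
o_r(s)=\frac1{|B(s,r)|}\int_{B(s,r)}|z(s')-z(s)|\,ds',\qquad c_j=\frac1{32}\Big(2-\frac1{j+1}\Big)\in\Big[\frac1{32},\frac1{16}\Big).
\]
Consider the points $s\in[0,1-\theta]$ with $z(s)\ne0$. For $0\le j\le J$, let $E_j$ be the set of those for which $j$ is the first index with $o_{r_j}(s)>c_j|z(s)|$. Let $E_{J+1}$ be the set of those with no such index. Since $A\le(2\nu)^p$,
\begin{equation}\label{A2}
\int_{E_0}A^2|z|^2ds\lesssim\nu^{2p}\int_0^1o_\theta^2\,ds\lesssim\nu^{2p}\Omega(\theta).
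\end{equation}

\emph{Step 3: the sets $E_j$ with $j\ge1$.} Put $r=r_{j-1}$. Let $s\in E_j$ and $s'\in[0,1]$ with $\theta\le|s-s'|\le r$. Choose $0\le l\le j-1$ with $r_l/2<|s-s'|\le r_l$. Then
\begin{equation}\label{A3}
|f(s')-f(s)-(s'-s)z(s)|\le2r_l\,o_{r_l}(s)\le\tfrac14|s'-s|\,|z(s)|.
\end{equation}
Divide $[0,1]$ into intervals $I$ of length $r$, and consider one that meets $E_j$. Let $z_I$ be the mean of $z$ on $I$, and let $d=|z_I|$. For $s\in E_j\cap I$ we have $|z_I-z(s)|\le2o_r(s)\le\frac18|z(s)|$, so $|z(s)|$ is comparable to $d$. Also $rd\le2\nu$, because $rz_I$ is an increment of $f$.

By \eqref{A3}, $|f(s+\theta)-f(s)|$ is comparable to $d\theta$ on $E_j\cap I$. On that set we therefore have
\[
A(s)\lesssim d\theta\,\big(|f(s)|+d\theta\big)^{p-1}.
\]
Again by \eqref{A3}, for each integer $l\ge0$ the set $\{s\in E_j\cap I:|f(s)|\le2^ld\theta\}$ has diameter $O(2^l\theta)$. Since $p<\frac12$,
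\[
\int_{E_j\cap I}A^2ds\lesssim\theta(d\theta)^{2p}\sum_{l\ge0}2^{l(2p-1)}\lesssim\theta(d\theta)^{2p}.
\]
Using $rd\le2\nu$, we conclude that
\begin{equation}\label{A4}
\int_{E_j\cap I}A^2|z|^2ds\lesssim\nu^{2p}\Big(\frac\theta r\Big)^{1+2p}rd^2.
\end{equation}

\emph{Step 4: summation.} If $j=J+1$, then $r=1$ and $d^2\le\int_0^1|z|^2ds$. In this case \eqref{A4} is bounded by the first term of \eqref{A1}.

If $1\le j\le J$, pick $s\in E_j\cap I$. By the definition of $E_j$ and the triangle inequality,
\[
\frac{|z(s)|}{32j(j+1)}<o_{2r}(s)-o_r(s)\le\frac1{r^2}\int_{B(s,2r)}\int_{B(s,r)}|z(s')-z(s'')|\,ds''ds'.
\]
Here $|s'-s''|\le3r$, and the intervals $B(s,r)$ have bounded overlap as $I$ varies. The Cauchy--Schwarz inequality then gives $\sum_Ird^2\lesssim j^4\Omega(r_{j-1})$, where the sum runs over the intervals that meet $E_j$. We insert this into \eqref{A4}, sum over $j$, and add \eqref{A2}. This proves \eqref{A1}.
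\end{proof}

\end{document}
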